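\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\supp}{supp}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFA}{\mathsf{ZFA}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathbb{P}}

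\title[Amorphous sets and the patterns of finiteness]{Amorphous sets and the twenty-three patterns of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seven notions of finiteness, ranging from finiteness itself to Dedekind finiteness, were compared in [J. Truss, \emph{Fund. Math.} 84, 187--208 (1974)]. We determine all the ways in which the seven classes can be included in one another in a model of $\ZF$. Exactly $23$ patterns are consistent, and exactly $25$ when Levy's three weaker notions are added. In particular, it is consistent that every infinite set is dually Dedekind infinite while some infinite set is Dedekind finite. We also prove in $\ZF$ that the finite subsets of any amorphous set have a dually Dedekind finite cofinal subfamily, so the conjecture of Truss refuted by Hu, Mao and Shen holds cofinally. This rests on a structure theorem: apart from finitely many points, an amorphous set of projective type is a finite cover of the projective space of a vector space on which all relations are definable.
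\end{abstract}

\maketitle

\section{Introduction}
The systematic comparison of definitions of finiteness without the axiom of choice began with Tarski~\cite{Tarski1924} in 1924, and was continued by Levy~\cite{Levy1958} in 1958. In 1974, Truss~\cite{Truss1974} studied the following seven classes (he wrote $\omega$ for $\Delta_0$ and $\Delta$ for $\Delta_6$). A set $X$ belongs to
\begin{itemize}
\item $\Delta_0$ if it is finite;
\item $\Delta_1$ if it is not the union of two disjoint infinite sets;
\item $\Delta_2$ if it does not map onto an infinite linearly orderable set;
\item $\Delta_3$ if it has no infinite linearly orderable subset;
\item $\Delta_4$ if it does not map onto $\omega$;
\item $\Delta_5$ if it has no non-injective surjection onto itself;
\item $\Delta_6$ if it has no countably infinite subset.
\end{itemize}
The infinite members of $\Delta_1$ are the \emph{amorphous} sets. The members of $\Delta_5$ are called \emph{dually Dedekind finite}, and those of $\Delta_6$ \emph{Dedekind finite}. In $\ZF$ we have
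\begin{equation}\label{eq:chain}
\Delta_0\subseteq\Delta_1\subseteq\Delta_2\subseteq\Delta_4\subseteq\Delta_5\subseteq\Delta_6
\qquad\text{and}\qquad
\Delta_2\subseteq\Delta_3\subseteq\Delta_6.
\end{equation}

No further inclusion is provable, but the remaining inclusions depend on one another. For example, if $\Delta_5=\Delta_6$, then all seven classes coincide. By the \emph{pattern} of a model we mean the set of pairs $\langle i,j\rangle$ such that $\Delta_i\subseteq\Delta_j$ holds in it. To know the consistent patterns is to know which propositional combinations of these inclusions are theorems of $\ZF$. The study of the possible combinations goes back to Truss~\cite{Truss1974}, who proved restrictions on them and constructed models for some of them.

Our main result is the complete list. To state it, consider seven statements:
\begin{itemize}
\item $\sI_i$ ($i=1,2,3$): $\Delta_i$ contains an infinite set;
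\item $\sL_i$ ($i=4,5,6$): $\Delta_i$ contains an infinite linearly orderable set;
\item $\sD$: $\Delta_4\neq\Delta_5$.
\end{itemize}
As usual, consistency is relative to that of $\ZF$.

\begin{theorem}\label{thm:main}
Exactly $23$ patterns are consistent with $\ZF$. The pattern of a model and the truth values of the seven statements determine each other, and an assignment of truth values is consistent with $\ZF$ if and only if it satisfies
\begin{equation}\label{eq:rules}
\begin{gathered}
\sI_1\Rightarrow\sI_2\Rightarrow\sI_3,\qquad \sL_4\Rightarrow\sL_5\Rightarrow\sL_6,\\
\sL_5\Rightarrow(\sL_4\vee\sD),\qquad \sD\Rightarrow(\sI_3\vee\sL_5),\qquad \sI_1\Rightarrow\sD.
\end{gathered}
\end{equation}
\end{theorem}

Corollary~\ref{cor:levy} extends the list to all of Levy's notions. The main work on the side of consistency is to obtain $\Delta_4=\Delta_5$. We construct models of $\Delta_0=\Delta_5\neq\Delta_6$, in which every infinite set has a non-injective surjection onto itself although there are infinite Dedekind finite sets. We also construct a model of $\Delta_0\neq\Delta_2=\Delta_5$, which shows that $\sI_1$ cannot be weakened to $\sI_2$ in the last implication of~\eqref{eq:rules}.

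That implication is closely related to a conjecture from~\cite{Truss1974}, according to which the set $\fin(A)$ of finite subsets of an amorphous set $A$ always lies in $\Delta_5$. Since $\fin(A)$ maps onto $\omega$, the conjecture would give $\sI_1\Rightarrow\sD$ at once. Goldstern~\cite{Goldstern1997} verified it for strongly amorphous sets. Hu, Mao and Shen~\cite{Hu2025} recently refuted it, and showed that it fails for every amorphous set of projective type in the sense of~\cite{Truss1995}. We prove that it becomes true on passing to a subfamily that is cofinal under inclusion.

\begin{theorem}[$\ZF$]\label{thm:cofinal}
If $A$ is amorphous, then $\fin(A)$ has a dually Dedekind finite cofinal subset.
\end{theorem}

The difficulty is that one family must work against all surjections, and these may come from ever richer structures on $A$. The next theorem shows that the geometry of $A$ cannot be enriched indefinitely. It is a projective counterpart of the theorem that strictly amorphous sets are strongly amorphous~\cite[Theorem~4.2]{Hu2025}. Call a structure \emph{degenerate} if its algebraic closure satisfies $\acl(S)=\bigcup_{a\in S}\acl(\{a\})$ for all non-empty $S$, and write $\PP(V)$ for the set of one-dimensional subspaces of a vector space $V$.

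\begin{theorem}[$\ZF$]\label{thm:structure}
Every amorphous set $A$ satisfies one of the following.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Every structure on $A$ in a countable language is degenerate.
\item There are an amorphous vector space $V$ over a finite field and a finite-to-one map from a cofinite subset of $A$ onto $\PP(V)$, such that every finitary relation on $V$ is definable, with parameters, from the vector space operations.
\end{enumerate}
\end{theorem}

We have not compared our list case by case with~\cite{Truss1974}, and we claim no priority for the upper bound or for any pattern realized there. To our knowledge, the exact answer is new, as are Theorems~\ref{thm:cofinal} and~\ref{thm:structure}. Other recent work on $\Delta_5$ includes~\cite{Mao2025,Panasawatwong2025}. The sources of our methods are indicated where they are used.

\section{Patterns and profiles}
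In this section, we reduce Theorem~\ref{thm:main} to the implication $\sI_1\Rightarrow\sD$ and the construction of certain models. The arguments are elementary, and the facts about the classes are essentially those of~\cite{Truss1974}. Each $\Delta_i$ is closed under subsets, and $\Delta_4$ is closed under surjective images and finite products. By a theorem of Kuratowski, a set lies in $\Delta_4$ exactly when its power set is Dedekind finite.

The \emph{profile} of a model is the set of those of the seven statements that hold in it. By~\eqref{eq:chain} and the next lemma, pattern and profile determine each other.

\begin{lemma}\label{lem:profile}
The following hold in $\ZF$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item The inequalities $\Delta_0\neq\Delta_1$, $\Delta_1\neq\Delta_2$, $\Delta_2\neq\Delta_4$, $\Delta_4\neq\Delta_5$ and $\Delta_5\neq\Delta_6$ are equivalent to $\sI_1$, $\sI_2$, $\sL_4$, $\sD$ and $\sI_3\vee\sL_6$, respectively.
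\item For $i=4,5,6$, $\Delta_i\nsubseteq\Delta_3$ is equivalent to $\sL_i$.
\item For $j=0,1,2,4,5$, $\Delta_3\nsubseteq\Delta_j$ is equivalent to $\sI_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X\in\Delta_2$ is infinite, then $2\times X\in\Delta_2\setminus\Delta_1$. A set in $\Delta_4\setminus\Delta_2$ maps onto a witness to $\sL_4$, and any such witness lies in $\Delta_4\setminus\Delta_2$. The statement $\sI_3\vee\sL_6$ says that there is an infinite Dedekind finite set $X$. In that case the set $X^*$ of injective finite sequences from $X$ is Dedekind finite. Deleting the last term, and fixing the empty sequence, shows that $X^*\notin\Delta_5$. This proves (1), and (2) is immediate.

For (3), it suffices to show that $X\in\Delta_3$ implies $X^*\in\Delta_3$. Let $L\subseteq X^{n+1}$ be linearly ordered. The projection of $L$ to $X^n$ has finite fibres, and the least elements of the fibres induce a linear order on its range. By induction on $n$, $L$ is finite. Thus a linearly ordered subset of $X^*$ has finitely many members of each length. It is therefore countable, and hence finite.
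\end{proof}

The implications in the first line of~\eqref{eq:rules} follow from~\eqref{eq:chain}, and $\sL_5\Rightarrow(\sL_4\vee\sD)$ is trivial. An infinite set in $\Delta_5$ either lies in $\Delta_3$ or includes a witness to $\sL_5$, which gives $\sD\Rightarrow(\sI_3\vee\sL_5)$. The last implication will be Corollary~\ref{cor:ID}.

Call a subset of the seven statements \emph{admissible} if the corresponding assignment satisfies~\eqref{eq:rules}. The following table shows all admissible sets. An entry records whether $\Delta_4=\Delta_5$, or $\Delta_4\neq\Delta_5$, or either, is allowed.
\[
\begin{array}{c|cccc}
 & \varnothing & \{\sL_6\} & \{\sL_5,\sL_6\} & \{\sL_4,\sL_5,\sL_6\}\\ \hline
\varnothing & = & = & \neq & \text{either}\\
\{\sI_3\} & \text{either} & \text{either} & \neq & \text{either}\\
\{\sI_2,\sI_3\} & \text{either} & \text{either} & \neq & \text{either}\\
\{\sI_1,\sI_2,\sI_3\} & \neq & \neq & \neq & \neq
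\end{array}
\]
There are $5+7+7+4=23$ of them.

\begin{lemma}\label{lem:basic}
Every admissible set is a union of some of the sets
\begin{gather*}
\Pi_1=\{\sI_1,\sI_2,\sI_3,\sD\},\qquad \Pi_2=\{\sL_4,\sL_5,\sL_6\},\qquad \Pi_3=\{\sI_3,\sD\},\\
\Pi_4=\{\sL_5,\sL_6,\sD\},\qquad \Pi_5=\{\sI_3\},\qquad \Pi_6=\{\sL_6\},\qquad \Pi_7=\{\sI_2,\sI_3\}.
\end{gather*}
\end{lemma}
\begin{proof}
Let $\Pi$ be admissible. Each member of $\Pi$ lies in some $\Pi_i\subseteq\Pi$. For $\sI_1$, $\sI_2$, $\sI_3$, $\sL_4$, $\sL_6$ take $i=1,7,5,2,6$, respectively. For $\sL_5$ one of $i=2,4$ works, and for $\sD$ one of $i=3,4$ works.
\end{proof}

\section{Amorphous sets and pure vector spaces}\label{sec:structure}
In this section, we prove Theorem~\ref{thm:structure}. Here and in the next section, all languages are countable, and the arguments are valid both in $\ZF$ and in $\ZFA$, set theory with atoms.

Let $M$ be a structure on an amorphous set $A$. Since $A^n\in\Delta_4$, only finitely many subsets of $A^n$ are definable without parameters. Hence the theory $T$ of $M$ is $\aleph_0$-categorical and strongly minimal. We may apply model theory to $T$ inside $L[T]$, where choice holds. The conclusions we need assert the existence of formulas with properties recorded in $T$, so they hold for $M$ as well. This method is from~\cite{Walczak2005}; see also~\cite[Section~4]{Truss2019}. Besides basic stability theory, we use the following results, for which~\cite{Pillay1996} is a general reference.

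\begin{fact}\label{fact:model}
Let $M$ be strongly minimal and $\aleph_0$-categorical.
\begin{enumerate}[label=\upshape(\arabic*)]
\item \textup{(\cite{Cherlin1985,Zilber1993})} If $M$ is not degenerate, then, after a non-algebraic element is named, the geometry associated with $\acl$ is an infinite-dimensional projective geometry over a finite field. In every case $M$ is one-based.
\item \textup{(\cite{Hrushovski1987})} Consequently, if $M$ is an expansion of a group, every definable subset of $M^n$ is a Boolean combination of cosets of connected definable subgroups.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:W}
If an amorphous set $A$ carries a non-degenerate structure, then there are an amorphous vector space $W$ over a finite field $F$ and a finite-to-one map from a cofinite subset of $A$ onto $\PP(W)$.
\end{lemma}
\begin{proof}
Work first in a countable model of the theory, and write the geometry given by Fact~\ref{fact:model}(1) as $\PP(W)$, with $W$ a vector space over $F$. Fix a two-dimensional subspace $W_0$ and a non-zero $w\in W_0$, and name the points of $\PP(W_0)$. By the fundamental theorem of projective geometry, a collineation fixing these points is induced by a unique linear automorphism fixing $W_0$ pointwise. Code each $v\notin W_0$ by the pair $\langle Fv,F(v+w)\rangle$, which determines $v$, and code the vectors of $W_0$ by tuples of named points. The vector space operations and the map $v\mapsto Fv$ are then invariant under automorphisms, and hence definable.

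The same formulas, with suitable parameters from $A$, interpret an infinite $F$-space, which we again call $W$. They also define a finite-to-one map from a cofinite subset of $A$ onto $\PP(W)$. In particular, $\PP(W)$ is amorphous.

Let $X\subseteq W$, and expand the structure on $A$ by a relation that makes $X$ definable. In the expansion, $W$ has Morley rank one, and its connected component $W^\circ$ is a subspace of finite index. If there were a vector $v\notin W^\circ$, then $\PP(W^\circ)$ and $\{F(v+u)\mid u\in W^\circ\}$ would be disjoint infinite subsets of $\PP(W)$. So $W$ is connected, and has Morley degree one. Therefore $X$ is finite or cofinite.
\end{proof}

A \emph{quasi-endomorphism} of an abelian group $W$ is a subgroup $R$ of $W^2$ such that $R(v)=\{w\mid\langle v,w\rangle\in R\}$ is finite and non-empty for all $v\in W$. Each $R(v)$ is then a coset of $R(0)$. The division ring of definable quasi-endomorphisms is a standard tool for strongly minimal groups (see~\cite{Pillay1996}). The point of the next lemma is that, for an amorphous group, the ring of \emph{all} quasi-endomorphisms is finite.

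\begin{lemma}\label{lem:field}
Let $W$ be an amorphous vector space over a finite field $F$. There are a finite subspace $U$ and a finite field $K\supseteq F$ such that the $F$-space structure of $V=W/U$ extends to a $K$-space structure, and every quasi-endomorphism of $V$ includes the graph of a scalar from $K$.
\end{lemma}
\begin{proof}
Every proper subgroup of $W$ is finite, since its complement includes one of its cosets. For a quasi-endomorphism $R$ of $W$, put $\ker R=\{v\mid0\in R(v)\}$. Then $W/\ker R\cong\ran(R)/R(0)$. So either $\ran(R)$ is finite and $\ker R=W$, or $\ran(R)=W$ and $\ker R$ is finite. In the second case, the converse relation of $R$ is also a quasi-endomorphism.

Quasi-endomorphisms can be added, subtracted and composed. Write $R\sim S$ if $R-S$ has finite range. The domain of $R\cap S$ is $\ker(R-S)$. Hence $R\cap S$ is a quasi-endomorphism if $R\sim S$, and is finite otherwise. The ring axioms hold modulo $\sim$, and by the preceding paragraph the equivalence classes form a division ring $K$ extending $F$.

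A finitely generated subring of $K$ is represented by binary relations definable without parameters in a single structure on $W$. It is therefore finite, and so a field by Wedderburn's theorem. Thus $K$ is an algebraic field extension of some $\mathbb{F}_p$, and is the union of the increasing sequence of finite fields $K_n=\{\lambda\in K\mid\lambda^{p^{n!}}=\lambda\}$.

Every class $\lambda\in K$ has a least member $R_\lambda$. Indeed, take $R\in\lambda$ with $|R(0)|$ minimal. For $S\in\lambda$ we have $R\cap S\in\lambda$, so $(R\cap S)(0)=R(0)$, and thus $R\subseteq S$. Now the sets $\bigcup_{\lambda\in K_n}R_\lambda$ form an increasing sequence of subsets of $W^2$, which is eventually constant because $W^2\in\Delta_4$. The sets $R_\lambda$ are infinite and have pairwise finite intersections. Hence $\langle K_n\rangle_{n\in\omega}$ is eventually constant, and $K$ is finite.

Let $U$ be $\acl(\varnothing)$ in $\langle W,+,R_\lambda\rangle_{\lambda\in K}$. It is a finite subgroup closed under every $R_\lambda$, and it includes every finite set definable without parameters. So the $R_\lambda$ induce endomorphisms of $V=W/U$ that make $V$ a $K$-space. A quasi-endomorphism of $V$ pulls back to one of $W$, which includes some $R_\lambda$. It therefore includes the graph of $\lambda$ on $V$.
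\end{proof}

Call an amorphous vector space $V$ over a finite field $K$ \emph{pure} if for every sequence $\langle R_n\rangle_{n\in\omega}$ of finitary relations on $V$ there is a finite subspace $U$ such that each $R_n$ is defined by a Boolean combination of equations
\[
\lambda_1x_1+\dots+\lambda_kx_k=u\qquad(\lambda_i\in K,\ u\in U).
\]
We then say that the relations are \emph{linear over} $U$.

\begin{lemma}\label{lem:pure}
The $K$-space $V$ of Lemma~\textup{\ref{lem:field}} is pure.
\end{lemma}
\begin{proof}
Being an infinite quotient of $W$, the space $V$ is amorphous. We first show that a single $R\subseteq V^k$ is linear over some finite subspace. Expand the $K$-space $V$ by $R$. By Fact~\ref{fact:model}(2), it suffices to show that each connected definable subgroup $H$ of $V^k$ is the solution set of a system of linear equations.

Let $J$ be a maximal set of coordinates such that $H$ projects onto $V^J$, and let $N$ be the kernel of this projection. If $N$ were infinite, it would project onto $V$ in some other coordinate, contrary to maximality. So $N$ is finite. For $i\in J$, let $H_i$ consist of the elements of $H$ that vanish on $J\setminus\{i\}$. Fix $j\notin J$. The set $\{\langle h_i,h_j\rangle\mid h\in H_i\}$ is a quasi-endomorphism, and so includes the graph of some $\lambda_{ij}\in K$. It follows that the homomorphism
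\[
h\longmapsto h_j-\sum_{i\in J}\lambda_{ij}h_i
\]
has finite range on each $H_i$. These groups together with $N$ generate $H$, so it has finite range on $H$, and it vanishes because $H$ is connected. As $H$ projects onto $V^J$, the resulting equations define $H$.

By quantifier elimination and weak elimination of imaginaries for infinite $K$-spaces, a relation that is linear over two finite subspaces is linear over their intersection. Thus each $R_n$ in a given sequence is linear over a least finite subspace $U_n$. Since $V\in\Delta_4$, the sequence $\langle U_0+\dots+U_n\rangle_{n\in\omega}$ is eventually constant, and its final value is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If (1) fails, take $W$ from Lemma~\ref{lem:W} and $V=W/U$ from Lemma~\ref{lem:field}. The map $Fw\mapsto K(w+U)$ is a finite-to-one surjection from $\PP(W)\setminus\PP(U)$ onto $\PP(V)$. So (2) holds, and $V$ is pure by Lemma~\ref{lem:pure}.
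\end{proof}

\begin{corollary}\label{cor:bounded}
For each amorphous set $A$, there is a finite bound on the size of the finite fields $F$ such that a subset of $A$ maps onto an infinite projective or affine space over $F$.
\end{corollary}
\begin{proof}
Such a map has finite fibres. Pull back to $A$ the relations ``$y$ lies in the span of $y_1,\dots,y_n$''. In the resulting structure, for each $n\geqslant1$, some $n$ elements have an algebraic closure of size at least $|F|^{n-1}$. In a degenerate structure these sizes are $O(n)$. So there are a pure $K$-space $V$ and a finite-to-one map $\rho$ from a cofinite subset of $A$ onto $\PP(V)$, and we fix them independently of $F$.

Name the elements outside $\dom(\rho)$. Each formula $\phi$ induces a relation on $V$, which holds of $v_0,\dots,v_n$ if $\phi$ holds of some $a_0,\dots,a_n$ with $\rho(a_i)=Kv_i$. All these relations are linear over one finite subspace $U$. If $\phi$ always has finitely many solutions in its first variable, then so does the induced relation, and hence $v_0\in U+\spn(v_1,\dots,v_n)$ whenever it holds. The fibres of $\rho$ have bounded size because $A\in\Delta_4$. So the algebraic closure of $n$ elements has size $O(|K|^n)$, and $|F|\leqslant|K|$.
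\end{proof}

In the classification of~\cite{Truss1995}, as summarized in~\cite[Section~4]{Truss2019}, sets of projective type are divided according to whether their fields have bounded size, and both cases are said to occur. Corollary~\ref{cor:bounded} disagrees with this, if the unbounded case is understood in the sense of its statement. None of our proofs uses that classification.

\section{Amorphous sets and cofinal families of finite subsets}
In this section, we prove Theorem~\ref{thm:cofinal}. The idea of counting the sets invariant under a stabilizer is taken from the treatment of the basic Fraenkel model in~\cite{Shen2021} and of strictly amorphous sets in~\cite{Hu2025}.

\begin{lemma}\label{lem:orbit}
Let $f\colon X\to X$ be surjective and let $N\in\omega$. If $\{f^m(x)\mid m\in\omega\}$ has at most $N$ elements for each $x\in X$, then $f$ is injective.
\end{lemma}
\begin{proof}
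Each element has the form $f^N(x)$, and so lies on a cycle of length at most $N$. Hence $f^{N!}$ is the identity.
\end{proof}

\begin{lemma}\label{lem:degenerate}
If $A$ is amorphous and all structures on $A$ are degenerate, then $\fin(A)\in\Delta_5$.
\end{lemma}
\begin{proof}
Let $f\colon\fin(A)\to\fin(A)$ be surjective. Equip $A$ with the relations
\[
f(\{x_1,\dots,x_k\})=\{y_1,\dots,y_l\}\qquad(k,l\in\omega),
\]
and let $M$ be a countable model of the resulting theory. These relations define a partial function on $\fin(M)$ that commutes with automorphisms. The existence of distinct sets $S,f(S),\dots,f^N(S)$ of prescribed sizes is a first-order statement. By Lemma~\ref{lem:orbit}, it therefore suffices to bound the number of orbits on $M$ of the setwise stabilizer of $S$, independently of $S\in\fin(M)$.

Let $E=\acl(\varnothing)$. The sets $\acl(\{a\})\setminus E$ with $a\notin E$ partition $M\setminus E$. All elements outside $E$ have the same strong type. So the blocks have a common size $d$, and can be enumerated by $d$-tuples of a single strong type. By degeneracy these tuples are independent. Since strong types are stationary, every permutation of the tuples, together with the identity on $E$, is an automorphism. Interchanging two tuples that meet $S$ in the same positions preserves $S$. Hence there are at most $|E|+d2^d$ orbits.
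\end{proof}

By this lemma and~\cite[Theorem~3.2]{Hu2025}, every amorphous set of projective type falls under alternative (2) of Theorem~\ref{thm:structure}.

\begin{lemma}\label{lem:subspaces}
The set of finite subspaces of a pure vector space $V$ lies in $\Delta_5$.
\end{lemma}
\begin{proof}
Let $f$ map this set onto itself. Take a finite subspace $U$ over which all the relations $f(\spn(\bar x))=\spn(\bar y)$ are linear. Given a finite subspace $X$, write $X=(X\cap U)\oplus X'$. The at most $2|U|+1$ sets
\[
\{u\},\qquad u+(X'\setminus\{0\})\qquad(u\in U),\qquad\text{and}\qquad V\setminus(U+X)
\]
cover $V$. We show that each $f^m(X)$ is a union of some of them, so that Lemma~\ref{lem:orbit} applies.

Let $v,v'$ belong to one of these sets. Take a finite subspace $Z$ that includes $U$, $\{v,v'\}$ and $f^i(X)$ for all $i\leqslant m$. Some linear automorphism $g$ of $Z$ fixes $U$ pointwise, fixes $X$ setwise, and sends $v$ to $v'$. On tuples from $Z$, $g$ preserves all relations that are linear over $U$. By induction, it fixes each $f^i(X)$ with $i\leqslant m$ setwise. So $v\in f^m(X)$ if and only if $v'\in f^m(X)$.
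\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cofinal}]
If all structures on $A$ are degenerate, use Lemma~\ref{lem:degenerate}. Otherwise, Section~\ref{sec:structure} gives a pure space $V$ and a finite-to-one map $\rho$ from a cofinite subset of $A$ onto $\PP(V)$. Then
\[
X\longmapsto(A\setminus\dom(\rho))\cup\rho^{-1}[\PP(X)]
\]
is a bijection from the set of finite subspaces of $V$ onto a cofinal subset of $\fin(A)$. Now use Lemma~\ref{lem:subspaces}.
\end{proof}

\begin{corollary}\label{cor:ID}
In $\ZF$ and in $\ZFA$, $\sI_1$ implies $\sD$.
\end{corollary}
\begin{proof}
The family in Theorem~\ref{thm:cofinal} has members of infinitely many sizes, so it maps onto $\omega$.
\end{proof}

\section{Permutation models and free amalgamation}
In this section, we describe a family of permutation models and compute the profiles of their products. We work in $\ZFA$ with choice and with sufficiently many atoms; see~\cite[Chap.~4]{Jech1973} for background. Free amalgamation of structures with a closure operation is studied in~\cite{Evans2021}. Versions of Lemma~\ref{lem:support} for other amalgamation classes appear in~\cite{Conant2017,Macpherson2011,Young2026}. We give proofs because our last model needs an uncountable language and a more general kind of closure.

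Languages are now relational and of arbitrary size. Two elements of a structure are \emph{adjacent} if they occur together in a tuple of one of its relations. A \emph{rule} is a finite structure with at least two elements, together with a distinguished element adjacent to all the others. Fix a set of rules. In any structure, a finite set $I$ \emph{yields} an element $z\notin I$ if the substructure on $I\cup\{z\}$, with $z$ distinguished, is isomorphic to a rule. A set is \emph{closed} if it contains everything yielded by its subsets, and $\cl(S)$ is the least closed superset of $S$. The empty set is closed, and a closed subset of a closed substructure is closed.

If structures $B_i$ meet pairwise in a common substructure $E$, their \emph{free amalgam} over $E$ is their union, with no further tuples in any relation. An element of $B_i\setminus E$ is adjacent only to elements of $B_i$. Consequently,
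\begin{equation}\label{eq:closed}
\text{if $E\subseteq C_i$ and $C_i$ is closed in $B_i$ for all $i$, then $\textstyle\bigcup_iC_i$ is closed.}
\end{equation}

A \emph{free class} is a class $\cK$ of finite structures, not all empty, together with a set of rules, such that $\cK$ is closed under isomorphisms, substructures, and free amalgams of two structures over a subset closed in both. If $\cK$ has countably many isomorphism types, we also consider its \emph{ordered version}, which consists of all expansions of its members by a linear order. The order plays no role in adjacency or closure, and a free amalgam of ordered structures may be given any linear order extending the given ones. In either version, a structure is \emph{locally in} $\cK$ if the closure of each of its finite subsets is finite and belongs to $\cK$.

\begin{lemma}\label{lem:generic}
Let $\cK$ be a free class or the ordered version of one. There is a structure $A$, locally in $\cK$, with the following properties.
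\begin{enumerate}[label=\upshape(\arabic*)]
\item Every isomorphism between finite closed subsets extends to an automorphism.
\item If $C$ is countable and locally in $\cK$, and $E$ is a finite closed substructure of both $A$ and $C$, then $C$ embeds into $A$ over $E$ with closed image.
\end{enumerate}
\end{lemma}
\begin{proof}
The union of a chain of closed sets is closed, so in (2) it suffices to treat finite $C$. For an ordered version, use Fra\"iss\'e's construction with embeddings that have closed image. Suppose that $\cK$ is unordered, and let $\kappa$ be an infinite cardinal at least the number of its isomorphism types.

A \emph{decomposition} of a structure is a well-ordered partition into finite blocks $Z$, each with a finite \emph{base} $E_Z$, subject to the following conditions. If $Y$ is the union of the blocks before $Z$, then $E_Z$ is a closed subset of $Y$, it is closed in $E_Z\cup Z\in\cK$, and $Y\cup Z$ is the free amalgam of $Y$ and $E_Z\cup Z$ over $E_Z$. A union of blocks is \emph{full} if it includes the base of each of its blocks. By transfinite induction, each finite set lies in a finite full set. If $X$ is full and $Z$ is a block outside $X$, then
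\begin{equation}\label{eq:full}
\text{every related tuple in $X\cup Z$ that meets $Z$ lies in $E_Z\cup Z$,}
\end{equation}
because the last block met by the tuple cannot be in $X$. It follows that full sets are closed, and that finite full sets belong to $\cK$.

Build $A$ from the empty structure in $\omega$ stages. At each stage, consider every finite closed subset $E$ of the structure built so far, and, up to isomorphism over $E$, every proper extension $B\in\cK$ in which $E$ is closed. Attach $\kappa$ copies of $B$ freely over $E$. The result has size $\kappa$. It has a decomposition that is \emph{rich}, in the sense that each such pair $E,B$ is represented by $\kappa$ blocks with base $E$. By~\eqref{eq:closed}, (2) holds.

Let $p\colon E\to E'$ be an isomorphism between finite closed sets. Take a finite full set $F\supseteq E$. Replace its blocks by $E$, with empty base, and $F\setminus E$, with base $E$, and put these first. By~\eqref{eq:full}, this gives a rich decomposition in which $E$ is full. Obtain a second decomposition from $E'$ in the same way.

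We extend $p$ by a back-and-forth construction of length $\kappa$, through isomorphisms between sets of size less than $\kappa$ that are full for the respective decompositions. To put an element into the domain, add finitely many blocks in turn, each with its base already in the domain. The image of the base is closed. So richness provides an unused block of the same type over that image, and by~\eqref{eq:full} the extended map is an isomorphism. Elements are put into the range symmetrically. This proves (1).
\end{proof}

Take $A$ as the set of atoms, let $\cG$ be its automorphism group, and let $\cV(\cK)$ be the permutation model given by finite supports. We write $\cG_E$ for the pointwise stabilizer of $E$.

\begin{lemma}\label{lem:support}
Every $x\in\cV(\cK)$ has a least finite closed support $\supp(x)$.
\end{lemma}
\begin{proof}
Let $B,C$ be finite closed supports of $x$. We show that $E=B\cap C$ supports $x$.

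Let $F_0=\cl(B\cup C)$. Attach a copy $F_1$ of $F_0$ freely to $F_0$ over $C$, and let $B_1$ be the copy of $B$ in $F_1$. Attach a copy $F_2$ of $F_1$ freely to $F_0\cup F_1$ over $B_1$, and let $D$ be the copy of $C$ in $F_2$. By Lemma~\ref{lem:generic}, we may assume that $F_0\cup F_1\cup F_2$ is a closed subset of $A$. Then $B_1$ is an image of $B$ under $\cG_C$, and $D$ is an image of $C$ under $\cG_{B_1}$, so both support $x$. Within $F_0\cup F_1\cup F_2$, the neighbours of $B\setminus E$ lie in $F_0$, those of $D\setminus E$ lie in $F_2$, and $F_0\cap F_2=E$. Hence $B\cup D$ is closed, and is the free amalgam of $B$ and $D$ over $E$.

Let $g\in\cG_E$ and $F=\cl(B\cup gB)$. We find maps $\beta_0,\dots,\beta_m\colon B\to A$ and $\delta_0,\dots,\delta_{m-1}\colon D\to A$, all fixing $E$, such that $\beta_0$ is the identity, $\beta_m=g{\upharpoonright}B$, and each $\beta_i\cup\delta_i$ and $\beta_{i+1}\cup\delta_i$ is an embedding of $B\cup D$ with closed image. In the unordered case, take $m=1$ and attach a copy of $D$ freely to $F$ over $E$, using Lemma~\ref{lem:generic} and~\eqref{eq:closed}.

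In the ordered case, regard $F\cup D$ as a suborder of $\mathbb{Q}$. The order automorphisms of $\mathbb{Q}$ fixing $E=B\cap D$ pointwise are generated by those fixing $B$ and those fixing $D$; this is the classical lemma on supports in the ordered Mostowski model (see~\cite[Section~4.5]{Jech1973}). Write an extension of $g{\upharpoonright}B$ as an alternating product of such automorphisms. Restricting the initial subproducts to $B$ and $D$ gives maps $\beta_i,\delta_i$ into $\mathbb{Q}$ for which the required unions are strictly increasing. After a small perturbation, the images of the $\delta_i$ and of $\beta_1,\dots,\beta_{m-1}$ meet $F$ and one another only in $E$. Give the union of these images and $F$ the structure of the free amalgam over $E$, with the order of $\mathbb{Q}$, and embed it into $A$ over $F$ with closed image. This produces the desired maps.

Extend $\beta_i\cup\delta_i$ and $\beta_{i+1}\cup\delta_i$ to automorphisms $u_i$ and $v_i$. Since $B$ and $D$ both support $x$, we get $x=u_0x=v_0x=u_1x=\dots=v_{m-1}x=gx$.
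\end{proof}

We use the following construction repeatedly. Let $E$ be finite and closed, suppose that $\supp(x)\nsubseteq E$, and put $B=\cl(E\cup\supp(x))$. Form the free amalgam over $E$ of copies $B_n$ ($n\in\omega$) of $B$, and write $b_n$ for the copy of $b$ in $B_n$. Embed the amalgam into $A$ over $E$ with closed image, extend $b\mapsto b_n$ to $g_n\in\cG_E$, and put $x_n=g_nx$. We call the $x_n$ \emph{free copies} of $x$ over $E$. Since $B_n=\cl(E\cup\supp(x_n))$, any element of $\cG_E$ sending $x_m$ to $x_n$ maps $B_m$ onto $B_n$. In particular, the $x_n$ are distinct. Before embedding, we may enlarge the amalgam to any countable structure, locally in $\cK$, in which it is closed.

\begin{lemma}\label{lem:general}
The following hold in $\cV(\cK)$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item For finite closed $E$, each $\cG_E$-orbit is a singleton or infinite. Every infinite Dedekind finite set supported by $E$ includes an infinite $\cG_E$-orbit.
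\item In the unordered case, $\sI_3$ holds and $\sL_6$ fails.
\item In the ordered case, $\sL_6$ holds and $\sI_3$ fails.
\end{enumerate}
\end{lemma}
\begin{proof}
Free copies give the first part of (1). The second follows because a set fixed pointwise by $\cG_E$ is well-orderable. Amalgamating copies of $\cl(E\cup\{a\})$ also shows that each atom $a\notin E$ has an infinite $\cG_E$-orbit. So $A$ is infinite and Dedekind finite, and one of $\sI_3,\sL_6$ holds.

In the unordered case, two free copies of $x$ over $E$ are interchanged by an element of $\cG_E$. Thus, if $E$ supports a linear order, then $\cG_E$ fixes its domain pointwise. Hence $\sL_6$ fails.

In the ordered case, an automorphism mapping $\supp(x)$ onto itself fixes it pointwise. So $\supp$ maps each orbit injectively into the linearly orderable set $\fin(A)$. By (1), $\sI_3$ fails.
\end{proof}

The next criterion holds in every permutation model with finite supports. The sequences in it, and in the definition after it, need not belong to the model.

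\begin{lemma}\label{lem:criterion}
Let $E$ be a finite support of $X$, and let $x_n\in X$ \textup{($n\in\omega$)} lie in distinct $\cG_E$-orbits. If every $g\in\cG_E$ that fixes $x_{n+1}$ also fixes $x_n$, then $X\notin\Delta_5$.
\end{lemma}
\begin{proof}
Send $gx_{n+1}$ to $gx_n$ for $g\in\cG_E$ and $n\in\omega$, and fix all other elements of $X$. This is a well-defined surjection supported by $E$, and it sends both $x_0$ and $x_1$ to $x_0$.
\end{proof}

A sequence $\langle S_n\rangle_{n\in\omega}$ of finite sets of atoms is \emph{linked} if there is a finite set $F$ of atoms such that, for all $n$, each $g\in\cG_F$ with $gS_{n+1}=S_{n+1}$ fixes $S_n$ pointwise. Subsequences of linked sequences are linked. We say that $\cV(\cK)$ has the \emph{descent property} if there is a set $P\subseteq A$ such that, for every finite closed $E$:
\begin{enumerate}[label=\upshape(D\arabic*)]
\item if $\supp(x)\nsubseteq E\cup P$, then the orbit $\cG_Ex$ is not in $\Delta_5$;
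\item if $S_n$ ($n\in\omega$) are finite subsets of $P\setminus E$, then there are $n_0<n_1<\cdots$ and $g_k\in\cG_E$ such that $\langle g_kS_{n_k}\rangle_{k\in\omega}$ is linked.
\end{enumerate}

Let $\cV^1,\dots,\cV^r$ be models of the form $\cV(\cK)$, with disjoint sets of atoms $A^i$ and groups $\cG^i$. Their \emph{product} is the permutation model with atoms $\bigcup_iA^i$, group $\cG=\prod_i\cG^i$ and finite supports. We allow $r=1$.

\begin{lemma}\label{lem:product}
Each of $\sI_1,\sI_2,\sI_3,\sL_4,\sL_5,\sL_6$ holds in the product if and only if it holds in some factor. If $\sD$ holds in some factor, it holds in the product. If all factors have the descent property, then $\sD$ fails in the product.
\end{lemma}
\begin{proof}
Each factor is a transitive subclass of the product, and its members have the same power sets in both models. So membership in each $\Delta_j$ is absolute, and all seven statements pass from a factor to the product.

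Let $x$ be in the product, and let $\bar b$ list the elements of $A^i$ in a finite support of $x$. The set $x^i=\{g\bar b\mid g\in\cG^i,\ gx=x\}$ belongs to $\cV^i$, and has the same stabilizer in $\cG^i$ as $x$. Thus $\supp(x^i)$ is the least finite closed subset of $A^i$ whose pointwise stabilizer in $\cG^i$ fixes $x$. For finite closed $E_i\subseteq A^i$, the map $gx\mapsto gx^i$ is a bijection between the $\cG^i_{E_i}$-orbits of $x$ and $x^i$. It belongs to the product, being supported by $E_i$ together with the part of a support of $x$ outside $A^i$.

Let $X$ be an infinite Dedekind finite set of the product, supported by $E=\bigcup_iE_i$, where the $E_i$ are finite and closed. Some $\cG^i_{E_i}$ moves an element of $X$. By Lemma~\ref{lem:general}(1), $X$ includes a copy of an infinite set of $\cV^i$. Since the classes $\Delta_j$ are closed under subsets, this proves the first assertion.

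Now suppose that each factor has the descent property, witnessed by $P^i$, and let $X\notin\Delta_4$. Choose $E=\bigcup_iE_i$ as above supporting a surjection from $X$ onto $\omega$, and choose $x_n\in X$ in distinct $\cG_E$-orbits. Put $S^i_n=\supp(x_n^i)\setminus E_i$. If some $S^i_n\nsubseteq P^i$, then by (D1) $X$ includes a copy of a set outside $\Delta_5$, and we are done.

Otherwise apply (D2) for each $i$ in turn, passing to a subsequence and translating its terms by elements of $\cG^i_{E_i}$. These translations do not change the sets $S^j_n$ for $j\neq i$. We may thus assume that each $\langle S^i_n\rangle_{n\in\omega}$ is linked, with witness $F_i\supseteq E_i$. Let $F=\bigcup_iF_i$, and suppose that $g=\langle g_1,\dots,g_r\rangle\in\cG_F$ fixes $x_{n+1}$. Then $g_i$ normalizes the stabilizer of $x_{n+1}$ in $\cG^i$, and so maps $S^i_{n+1}$ onto itself. Hence $g_i$ fixes $E_i\cup S^i_n$ pointwise, and therefore fixes $x_n$. So $gx_n=x_n$, and $X\notin\Delta_5$ by Lemma~\ref{lem:criterion}.
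\end{proof}

\section{Six basic models}
In this section, we realize $\Pi_1,\dots,\Pi_6$ by three free classes and their ordered versions. The first pair consists of the basic Fraenkel model and the ordered Mostowski model.

\begin{lemma}\label{lem:sets}
The class of finite sets, with no rules, gives a model with profile $\Pi_1$. Its ordered version gives a model with profile $\Pi_2$ and the descent property.
\end{lemma}
\begin{proof}
In the first model $A$ is amorphous, so Corollary~\ref{cor:ID} and Lemma~\ref{lem:general} determine the profile. In the second, each $\cG_E$ has finitely many orbits on $A$, so $A$ witnesses $\sL_4$. Take $P=A$, so that (D1) is vacuous. For (D2), pass to a subsequence along which the number of elements of $S_n$ in each interval determined by $E$ is non-decreasing. After translation by elements of $\cG_E$, we have $S_n\subseteq S_{n+1}$ for all $n$. This sequence is linked because finite linear orders are rigid. Now use Lemmas~\ref{lem:general} and~\ref{lem:product}.
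\end{proof}

\begin{lemma}\label{lem:graphs}
The class of finite graphs with edges coloured by natural numbers, with no rules, gives a model with profile $\Pi_3$. Its ordered version gives a model with profile $\Pi_4$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:general}, it suffices to show that $A\in\Delta_5$ and $\Delta_4=\Delta_0$ in both models. If a surjection $f\colon A\to A$ has finite support $E$, then $f(a)\in E\cup\{a\}$ for every $a$. So $f$ is the identity outside $E$ and maps $E$ onto $E$. Hence $f$ is injective.

Let $X$ be infinite and Dedekind finite, with finite support $E$, and let $x\in X$ have an infinite $\cG_E$-orbit. Take free copies $x_n$ of $x$ over $E$, adding to the amalgam a vertex $c$ that is joined in colour $n$ to every element of $B_n\setminus E$. The $x_n$ lie in distinct $\cG_{E\cup\{c\}}$-orbits. Hence $X$ maps onto $\omega$.
\end{proof}

\begin{lemma}\label{lem:operations}
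Let $\cK$ be the class of finite sets with a partial binary operation, regarded as a ternary relation, where $\{s,t\}$ yields $s\cdot t$ whenever this is defined and different from $s$ and $t$. Then $\cK$ and its ordered version give models with the descent property, and with profiles $\Pi_5$ and $\Pi_6$, respectively.
\end{lemma}
\begin{proof}
A product of two elements of a closed set lies in that set. So the operation remains single-valued in a free amalgam, and $\cK$ is a free class. By Lemmas~\ref{lem:general} and~\ref{lem:product}, it suffices to verify the descent property. Take $P=\varnothing$, so that (D2) is trivial.

Suppose that $\supp(x)\nsubseteq E$. Take free copies $x_n=g_nx$ of $x$ over $E$, adding to the amalgam an element $c$ with
\[
c\cdot b_{n+1}=b_n\qquad(b\in B\setminus E,\ n\in\omega),
\]
and no other new products. This is allowed, since the amalgam and all the sets $\{c\}\cup B_0\cup\dots\cup B_n$ are closed. An element of $B_n\setminus E$ can be multiplied on the left by $c$ exactly $n$ times in succession. So the $x_n$ lie in distinct $\cG_{E\cup\{c\}}$-orbits.

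Let $g\in\cG_{E\cup\{c\}}$ fix $x_{n+1}$. There is a permutation $\sigma$ of $B$, fixing $E$ pointwise, such that $gb_{n+1}=(\sigma b)_{n+1}$ for all $b\in B$. Multiplying by $c$ gives $gb_n=(\sigma b)_n$ for $b\in B\setminus E$. Thus $g_{n+1}^{-1}gg_{n+1}$ and $g_n^{-1}gg_n$ agree on $B$. The first of these fixes $x$, hence so does the second, and $gx_n=x_n$. Lemma~\ref{lem:criterion} gives (D1).
\end{proof}

By Lemma~\ref{lem:profile}, both models of Lemma~\ref{lem:operations} satisfy $\Delta_0=\Delta_5\neq\Delta_6$.

\section{A model in which \texorpdfstring{$\Delta_0\neq\Delta_2=\Delta_5$}{Delta 2 is non-trivial and equals Delta 5}}
In this section, we realize the remaining profile $\Pi_7$. The operation of Lemma~\ref{lem:operations} supplies many surjections, but it makes every infinite set map onto $\omega$. To preserve an infinite set in $\Delta_4$, we use two kinds of atoms, \emph{points} and \emph{nodes}. The nodes serve as parameters for functions on the points. There will be enough nodes to link any sequence of finite sets of points, in the sense of (D2). On the other hand, the functions belonging to finitely many nodes will generate only boundedly many points from a given number of points.

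Consider structures of the following kind, coded in a relational language.
\begin{enumerate}[label=\upshape(N\arabic*)]
\item Each element is either a point or a node. Each node $t$ has exactly one label $\varphi_t\colon\omega\to\omega$, given by a unary predicate.
\item There is a partial binary operation on the nodes.
\item Each node $t$ has two disjoint \emph{sides} $t^0$ and $t^1$, which are sets of points and nodes, given by two binary relations. Their union $t^*$ does not contain $t$. If $s,t$ are nodes and $t\in s^i$, then $t^*\subseteq s^i$.
\item For each node $t$, each $k\geqslant1$ and each $l<\varphi_t(k)$, there is a partial function $f^t_{k,l}$ from injective $k$-tuples of points of $t^0$ to points of $t^1$. For fixed $k,l$, these functions are given by one relation of arity $k+2$, which has no other tuples.
\end{enumerate}
For nodes $s,t$, write $s\prec t$ if $t\in s^*$. By (N3), this is a strict partial order. The rules are as follows.
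\begin{enumerate}[label=\upshape(R\arabic*)]
\item Nodes $s,t$ yield $s\cdot t$, as in Lemma~\ref{lem:operations}.
\item A node $t$ yields each node $s\prec t$.
\item Two distinct $\prec$-incomparable nodes $s,t$ yield each point of $s^*\cap t^*$.
\item The set $\{t,a_1,\dots,a_k\}$ yields $f^t_{k,l}(a_1,\dots,a_k)$, when this is defined.
\end{enumerate}

Let $\cK$ be the class of finite structures satisfying (N1)--(N4). It is a free class. Indeed, in a free amalgam over a closed set $E$, the functions remain single-valued by (R1) and (R4). Suppose that the relations $t\in s^i$ and $y\in t^*$ come from different factors. Then $t\in E$, so $s\in E$ by (R2). Thus $s,t,y$ lie in one factor, and $y\in s^i$.

\begin{lemma}\label{lem:bound}
Let $E$ be a finite closed subset of a structure satisfying \textup{(N1)--(N4)}, and let $S$ be a set of at most $n$ points. Then $\cl(E\cup S)$ has no nodes outside $E$, and its size has a finite bound depending only on $n$ and the isomorphism type of $E$.
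\end{lemma}
\begin{proof}
Let $H$ be the closure of $E\cup S$ under the functions $f^t_{k,l}$ with $t\in E$. Its nodes lie in $E$. The inputs of (R1)--(R3) are nodes, so $H$ is closed, and $H=\cl(E\cup S)$.

Let $a\notin E$ be a point. By (R3), the nodes $t\in E$ with $a\in t^*$ form a chain $t_0\prec\dots\prec t_{r-1}$. The \emph{address} of $a$ is the binary sequence $\langle i_0,\dots,i_{r-1}\rangle$ such that $a\in t_j^{i_j}$ for all $j<r$. There are fewer than $2^{|E|+1}$ addresses, and we order them lexicographically.

Suppose that $t\in E$, and that $a\in t^0$ and $b\in t^1$ are points outside $E$. In the chains of both $a$ and $b$, the nodes preceding $t$ are exactly the nodes $s\prec t$. By (N3), $a$ and $b$ lie on the same side of each such $s$. Hence $a$ has a smaller address than $b$.

It follows that each point of $H\setminus(E\cup S)$ is a value of some $f^t_{k,l}$ at arguments in $H$ that lie in $E$ or have smaller addresses. If $m$ elements of $H$ lie in $E$ or have an address smaller than $\sigma$, then at most
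\[
n+\sum_{t}\sum_{k=1}^{m}m^k\varphi_t(k)
\]
elements of $H$ have address $\sigma$, where $t$ ranges over the nodes of $E$. Induction along the addresses gives the bound.
\end{proof}

Let $A$ be the structure given by Lemma~\ref{lem:generic} for $\cK$, and let $P$ be its set of points.

\begin{corollary}\label{cor:oligo}
For every finite closed $E\subseteq A$ and every $n\in\omega$, the group $\cG_E$ has finitely many orbits on $P^n$.
\end{corollary}
\begin{proof}
Only finitely many relation symbols can occur in structures of bounded size whose nodes are those of $E$. So the structures $\cl(E\cup\{a_1,\dots,a_n\})$, with the points $a_1,\dots,a_n$ distinguished, have finitely many isomorphism types over $E$. Apply Lemma~\ref{lem:generic}(1).
\end{proof}

\begin{lemma}\label{lem:descent}
The set $P$ witnesses the descent property for $\cV(\cK)$.
\end{lemma}
\begin{proof}
For (D1), suppose that $\supp(x)$ contains a node outside $E$. Let $B=\cl(E\cup\supp(x))$ and $E'=E\cup(B\cap P)$. Nodes are yielded only by sets of nodes, so $E'$ is closed. Also $B\setminus E'$ consists of nodes, and $\supp(x)\nsubseteq E'$. The construction in the proof of Lemma~\ref{lem:operations} therefore applies over $E'$, with $c$ a node that has empty sides and lies on no side of any node. It shows that $\cG_{E'}x\notin\Delta_5$, and hence $\cG_Ex\notin\Delta_5$.

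For (D2), let $S_n$ ($n\in\omega$) be finite subsets of $P\setminus E$. We may pass to subsequences, and replace each $S_n$ by an image under $\cG_E$. Divide $P\setminus E$ into finitely many $\cG_E$-invariant \emph{cells}, according to membership in the sides of the nodes of $E$. We may assume that each cell $Z$ is either \emph{small}, meaning that $|S_n\cap Z|$ is constant, or \emph{large}, meaning that $|S_n\cap Z|>n$ for all $n$.

Enumerate each $S_n\cap Z$. For $k\leqslant n$, let $\bar u_{n,k}$ list, cell by cell, all elements of $S_n$ in the small cells and the first $k+1$ elements of $S_n$ in each large cell. By Corollary~\ref{cor:oligo} and a diagonal argument, we may assume that the $\cG_E$-orbit of $\bar u_{n,k}$ does not depend on $n\geqslant k$. Translating the sets successively, we arrange that $\bar u_{n+1,n}=\bar u_{n,n}$ for all $n$. Then the part of $S_n$ in the small cells is a fixed finite set $U$. Moreover, each large cell $Z$ contains distinct points $a_{Z,0},a_{Z,1},\dots$ such that $a_{Z,0},\dots,a_{Z,n}\in S_n$ for all $n$.

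Let $C=\cl(E\cup\bigcup_nS_n)$. This set is countable, and its nodes lie in $E$. Extend it to a structure $C^+$ by adding one node $t_Z$ for each large cell $Z$, as follows. For nodes $s\in E$, put $t_Z\in s^i$ if and only if $Z\subseteq s^i$ in $A$. Let
\[
t_Z^0=\{a_{Z,k}\mid k\geqslant1\},\qquad t_Z^1=(C\cap Z)\setminus t_Z^0,\qquad \varphi_{t_Z}(k)=|S_k\cap t_Z^1|.
\]
Since $a_{Z,0}\in S_k\cap t_Z^1$, we have $\varphi_{t_Z}(k)\geqslant1$. For $k\geqslant1$, let the functions $f^{t_Z}_{k,l}$ be defined only at $\langle a_{Z,1},\dots,a_{Z,k}\rangle$, and let their values there list $S_k\cap t_Z^1$. Add no new products.

The structure $C^+$ satisfies (N1)--(N4). Only the last clause of (N3) needs comment. If $t_Z\in s^i$, then $t_Z^*=C\cap Z\subseteq s^i$. If $s,t\in E$, $t\in s^i$ and $t_Z\in t^*$, then $Z\subseteq t^*\subseteq s^i$ in $A$, so $t_Z\in s^i$.

Let $E^+$ consist of $E$ and the new nodes. It is closed in $C^+$. This is clear for (R1) and (R2). For (R3), the sets $t_Z^*$ are pairwise disjoint, and $t_Z^*$ meets $s^*$ with $s\in E$ only if $s\prec t_Z$. For (R4), each $t_Z^0$ is disjoint from $E$. By Lemma~\ref{lem:bound}, $C^+$ is locally in $\cK$. Since $C$, and hence $E$, is closed in $C^+$, we can embed $C^+$ into $A$ over $E$ with closed image. On each $\cl(E\cup S_n)$, the embedding agrees with an element of $\cG_E$. After a further translation of the $S_n$, we may thus assume that $C^+$ is a closed subset of $A$.

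Let $m\geqslant1$, and let $g\in\cG_{E^+\cup U}$ map $S_m$ onto itself. For each large $Z$, the only tuple from $S_m$ in the domain of $f^{t_Z}_{m,0}$ is $\langle a_{Z,1},\dots,a_{Z,m}\rangle$. So $g$ fixes this tuple. Hence it fixes the values of the functions at the initial segments of the tuple; that is, it fixes $S_k\cap t_Z^1$ pointwise for $1\leqslant k\leqslant m$. For given $k\geqslant1$ and all sufficiently large $m$, we also have $S_k\cap t_Z^0\subseteq\{a_{Z,1},\dots,a_{Z,m}\}$ for all large $Z$, and then every such $g$ fixes $S_k$ pointwise. Therefore a sufficiently sparse subsequence of $\langle S_n\rangle_{n\in\omega}$ is linked.
\end{proof}

\begin{theorem}\label{thm:seventh}
The model $\cV(\cK)$ has the descent property and profile $\Pi_7$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:descent} and~\ref{lem:product}, $\sD$ fails. So $\sI_1$ fails by Corollary~\ref{cor:ID}. By Lemma~\ref{lem:general}, $\sL_6$ fails, and hence so do $\sL_5$ and $\sL_4$. The set $P$ is infinite, and it lies in $\Delta_4$ by Corollary~\ref{cor:oligo}. Since $\sL_4$ fails, $P\in\Delta_2$. Thus $\sI_2$ and $\sI_3$ hold.
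\end{proof}

\section{The consistent patterns}
In this section, we combine the models and pass to $\ZF$. Call a property of a set $X$ \emph{bounded} if it is expressed by quantification over a fixed finite iterate of the power set of $X\sqcup\omega$, as in higher-order logic. We need the following special case of Pincus's transfer theorem for injectively boundable statements (\cite[Theorem~3A3]{Pincus1972}; see also~\cite[Note~103]{Howard1998}).

\begin{fact}\label{fact:pincus}
Consider a finite conjunction of statements of the forms ``some set has the property $\phi$'' and ``every Dedekind finite set has the property $\psi$'', with $\phi$ and $\psi$ bounded. If it holds in a permutation model, then it is consistent with $\ZF$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~2 and Corollary~\ref{cor:ID}, the profile of a model of $\ZF$ is one of the $23$ admissible sets, and pattern and profile determine each other. The empty profile is that of any model of choice.

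Let $\Pi$ be a non-empty admissible set, and write it as a union of some of $\Pi_1,\dots,\Pi_7$ by Lemma~\ref{lem:basic}. Take the product of the corresponding models from Lemmas~\ref{lem:sets}--\ref{lem:operations} and Theorem~\ref{thm:seventh}. Each of these models either satisfies $\sD$ or has the descent property. So the product has profile $\Pi$ by Lemma~\ref{lem:product}. Each of the seven statements asserts that some Dedekind finite set has a certain bounded property. Hence Fact~\ref{fact:pincus} applies to the conjunction of the members of $\Pi$ and the negations of the other statements.
\end{proof}

Levy's notions I, Ia, II, III and IV define the classes $\Delta_0$, $\Delta_1$, $\Delta_2$, $\Delta_4$ and $\Delta_6$. His other three notions define classes $\Delta_{\mathrm{V}}\subseteq\Delta_{\mathrm{VI}}\subseteq\Delta_{\mathrm{VII}}$, all including $\Delta_6$. An infinite set $X$ lies in $\Delta_{\mathrm{V}}$ if $|X|<|2\times X|$, in $\Delta_{\mathrm{VI}}$ if $|X|<|X^2|$, and in $\Delta_{\mathrm{VII}}$ if it is not well-orderable.

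\begin{corollary}\label{cor:levy}
Exactly $25$ patterns of inclusion among the ten classes $\Delta_0,\dots,\Delta_6$, $\Delta_{\mathrm{V}}$, $\Delta_{\mathrm{VI}}$, $\Delta_{\mathrm{VII}}$ are consistent with $\ZF$.
\end{corollary}
\begin{proof}
We recall some classical observations (cf.~\cite{Howard1989}). Each of $\Delta_{\mathrm{V}}=\Delta_{\mathrm{VI}}$ and $\Delta_{\mathrm{VI}}=\Delta_{\mathrm{VII}}$ is equivalent to choice. Indeed, let $X$ be infinite, let $\kappa$ be the Hartogs number of $\omega\times X$, and let $Y=(\omega\times X)\sqcup\kappa$. Then $|2\times Y|=|Y|$. So the first equality gives $|Y^2|=|Y|$, and Tarski's argument well-orders $X$. The second equality well-orders $X^\omega$, which is equinumerous with its square.

If $X$ is infinite and Dedekind finite, then $X\sqcup\omega\in\Delta_{\mathrm{V}}\setminus\Delta_6$. For an injection of $2\times X$ into $X\sqcup\omega$ would send only finitely many elements into $\omega$, and would therefore make $X$ Dedekind infinite. Thus, for each of the $22$ non-empty profiles, all three additional inclusions are proper.

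For the empty profile there are three possibilities. Either choice holds; or choice fails but $|2\times X|=|X|$ for all infinite $X$; or some infinite $X$ has $|X|<|2\times X|$. The second is consistent by Sageev's theorem~\cite{Sageev1975}. For the third, use the permutation model with $\aleph_1$ atoms, all permutations, and countable supports. There every Dedekind finite set is finite, and the set of atoms is uncountable but is not the union of two disjoint uncountable sets. Fact~\ref{fact:pincus} transfers the third possibility to $\ZF$.
\end{proof}

\section{Open questions}
Two problems are suggested by these results. The first asks for a stronger form of the consistency of $\Delta_0=\Delta_5\neq\Delta_6$.

\begin{question}
Is there a model of $\ZF$ with an infinite Dedekind finite set in which every infinite set $X$ maps onto $2\times X$?
\end{question}

The second concerns what Theorem~\ref{thm:structure} leaves of the classification of amorphous sets of projective type. As in~\cite{Truss2019}, call two sets \emph{equivalent} if they carry models of the same countable theories.

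\begin{question}
Given a pure vector space $V$, what are, up to equivalence, the amorphous sets that can be mapped finite-to-one onto $\PP(V)$?
\end{question}

\end{document}
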